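\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fGa}{\widehat{\mathbb{G}}_a}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Thk}{\mathbf{Th}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\eh}{{\text{\rm \'eh}}}
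\newcommand{\dR}{{\rm dR}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\red}{{\rm red}}
\newcommand{\sdR}{{\sharp\text{-}\rm dR}}
\newcommand{\ssing}{{\sharp\text{-}\rm sing}}
\newcommand{\iHom}{\underline{\rm Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title[Sharp cohomology and Deligne's conjecture]{Sharp cohomology and Deligne's conjecture for Laumon 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct sharp singular and sharp de Rham cohomology, in all degrees, for pairs of algebraic schemes in characteristic zero. From the cohomology of $\Gm$ on thickenings of smooth schemes we extract higher Picard 1-motives with additive and infinitesimal factors, and we show that they realize to the largest 1-motivic part of sharp cohomology. This proves the generalization of Deligne's conjecture proposed by Barbieri-Viale and Bertapelle, with one necessary amendment: for non-proper schemes the new factors may have infinite dimension. The isomorphism is integral and includes torsion. We deduce a Hodge-theoretic description of $\Pic(X)$, of $H^2_\et(X,\Gm)$ and of the weight one part of negative $K$-theory for every complex algebraic scheme $X$.
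\end{abstract}

\maketitle

\section*{Introduction}
Deligne conjectured (\cite{D}, 10.4.1) that the largest substructure of $H^{i+1}(X,\Z(1))$ having the Hodge type of a 1-motive comes from a 1-motive $\Pic^+(X,i)$ defined by algebraic means. Up to isogeny this was proved in \cite{BRS} and \cite{Ra}, and again in \cite{BK} through Voevodsky's motives. These 1-motives see neither the additive group in the Picard scheme of a cuspidal curve nor those in the generalized Albanese varieties of an open variety. Laumon's 1-motives \cite{La} do. Their Hodge realization $T_{\oint}$ is a formal Hodge structure \cite{FHS}, and Barbieri-Viale and Bertapelle \cite{BB} constructed their sharp de Rham realization $T_\sharp$, obtaining a ``sharp'' $H^1$ of varieties. They predicted (\cite{BB}, 0.2, cf.\ \cite{THS}) a sharp cohomology in all degrees, whose largest 1-motivic part in degree $i+1$ is the realization of an algebraically defined 1-motive $\Pic_a^+(X,i)$.

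Parts of this picture have appeared since. Lekaus \cite{Le} treated degree one for varieties with proper singular locus. Following \cite{BS}, Mazzari \cite{Ma} defined formal Hodge structures of higher level and a sharp cohomology of proper schemes. Following \cite{KR}, Ivorra and Yamazaki \cite{IY} attached mixed Hodge structures with modulus to smooth proper varieties with two disjoint divisors. Binda, Merici and Saito \cite{BMS} constructed a derived Albanese functor with unipotent part on logarithmic motives with rational coefficients. To our knowledge, the prediction itself has remained open.

\subsection{Results} We prove it for every separated scheme $X$ of finite type over a field of characteristic zero, relative to any closed subscheme $Z$. Neither is assumed reduced or proper.

\subsubsection*{ } We begin with the cohomology, for which \cite{BB} gives no definition in higher degrees. The de Rham cohomology of $(X,Z)$ has three Hodge filtrations: Deligne's, the infinitesimal one, and the one obtained from the naive filtration of smooth schemes by descent. Comparing the first with the third measures poles at infinity, and comparing the second with the third measures singularities. These two discrepancies are the infinitesimal and the additive part of a formal Hodge structure $H^n_{\ssing}(X,Z)$ lying over $H^n(X,Z;\Z)$. It is functorial, has long exact sequences, and has an algebraic counterpart $H^n_{\sdR}(X,Z)$, see \ref{sharp}.

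\subsubsection*{ } We then construct the 1-motives. Consider the complex $P=R\iHom(\Z[X]/\Z[Z],\Gm)$ on the \'etale site of schemes with smooth reduction. We show in \ref{repr} that, for a natural $t$-structure, all its cohomology objects are 1-motives $[F\to G]$. The group $G$ parametrizes the classes of degree $i+1$ that are algebraically equivalent to zero. Dividing $F$ by a divisible formal group, which for a K3 surface and $i=2$ is the Brauer group times the formal Brauer group, gives $\Pic_a^+(X,Z;i)$. No resolution or compactification enters the definition.

For $X$ proper this is a Laumon 1-motive. In general its additive and infinitesimal factors may have infinite dimension. This is forced: no functor from varieties to Laumon 1-motives extends $\Pic^0$ of projective curves, see \ref{nogo}. If the singular loci are proper, removing a summand $[F^0\to0]$ leaves a Laumon 1-motive, and for $i=0$ we recover those of \cite{BB}, \S6.

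\subsubsection*{ } The main result, \ref{main}, is a natural isomorphism
\[
T_{\oint}\bigl(\Pic_a^+(X,Z;i)\bigr)\ \cong\ H^{i+1}_{\ssing}(X,Z)(1)_{(1)}
\]
onto the largest substructure of level $\le1$, together with its sharp de Rham and $\ell$-adic forms over the base field. Its \'etale part is Deligne's conjecture without isogeny and with torsion, in every degree. The construction of \cite{BRS} is known to give the right lattice in degrees at most two. One can always adjust a lattice afterwards by means of \'etale cohomology; here the Picard construction itself produces both the lattice and the torsion. As an application we extend the theorems of Abel--Jacobi and of Lefschetz on $(1,1)$-classes to all complex schemes and all degrees, see \ref{AJ} and \ref{Lef}.

Two ideas in the proofs are borrowed. Extracting 1-motives from a complex of sheaves by a $t$-structure comes from \cite{BK}. Recovering a singular scheme from thickenings is pro-cdh descent \cite{KS}, and our diagram \eqref{triangles} is a version in families of the weight one square of \cite{EM}. The comparison rests on the fact that classes with a flat connection are insensitive to nilpotents, so that they descend from a resolution to $X$. They play the role of the universal vector extension.

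\subsection{Perspectives} We do not treat positive characteristic, for which \cite{BB} also predicts a sharp crystalline theory. Nor do we treat sharp analogues of the parts of \cite{D}, 10.4.1, that concern quotients of cohomology. The structures $H^n_{\ssing}$ are defined in all Hodge levels, so these analogues can now be formulated.

\subsection{Notations} The field $k$ has characteristic zero and algebraic closure $\bar k$. Schemes are separated of finite type over $k$. They form the category $\Sch$, and $\Sm$ is the subcategory of smooth ones. Groups are commutative, and Laumon 1-motives may have torsion, as in \cite{BB}, \S1.4. Derived categories are taken as stable $\infty$-categories, so that fibres and limits are functorial. The value of a contravariant functor on a pair $(X,Z)$ is the fibre of restriction from $X$ to $Z$.

An abstract blow-up is a proper map $X'\to X$ which is an isomorphism outside a closed subscheme $T$. The families $\{X',T\}$ and the \'etale coverings generate the \'eh topology. By \cite{Ge}, \S\S3--4, \'eh and \'etale cohomology agree for $\mu_m$ on all schemes, and for $\Gm$ and $\Omega^p$ ($p\ge0$) on smooth schemes.

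\section{Large $1$-motives}

\subsection{Thickenings}\label{thick} Let $\Thk$ be the category of schemes $S$ with $S_\red$ smooth, endowed with the \'etale topology. It is stable under products. A \emph{sheaf} will be an abelian sheaf on $\Thk$. Let $\cD$ be the derived category of sheaves, and write $E(S)=R\Gamma(S,E)$ for $E\in\cD$. Every scheme $X$, in $\Thk$ or not, defines the free abelian sheaf $\Z[X]$ on $\Hom(-,X)$.

Restriction to $\Sm$ has a left and a right adjoint. They give natural maps $E_\sm\to E\to E_\dR$ which are isomorphisms on $\Sm$. To obtain $E_\sm$, resolve $E|_{\Sm}$ by direct sums of sheaves $\Z[Y]$ with $Y$ smooth, and read the resolution on $\Thk$. The other functor is $E_\dR(S)=E(S_\red)$, as for Simpson's de Rham spaces. It is exact on sheaves and commutes with direct sums. By adjunction
\begin{equation}\label{orth}
E|_{\Sm}=0\quad\Longrightarrow\quad R\iHom(E,B_\dR)=0\ \text{ for all }B.
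\end{equation}
For affine $S\in\Thk$ the inclusion $S_\red\to S$ has a retraction. Hence $B\to B_\dR$ is onto for every sheaf $B$, and its kernel $\widehat B$ is an exact functor of $B$.

Let $k'\supseteq k$ be a field. An object $S'$ of $\Thk/k'$ spreads out over the smooth $k$-subalgebras of $k'$, so that $S'=\varprojlim S_\lambda$ with $S_\lambda\in\Thk$. Base change, $E_{k'}(S')=\varinjlim E(S_\lambda)$, is therefore exact, sends $\Z[X]$ to $\Z[X_{k'}]$, and commutes with $(-)_\sm$ and $(-)_\dR$.

A \emph{smooth group} is an extension $G$ of a semi-abelian variety $G_\times$ by $V(G)\otimes\Ga$, where $V(G)$ is a vector space of any dimension. One has $\widehat G=\Lie G\otimes\fGa$. A \emph{formal group} is a sheaf $F=F_\et\times(\Lie F\otimes\fGa)$, where $F_\et$ is given by any discrete Galois module and $\Lie F$ is any vector space. The resolution recalled in \ref{BD} shows that $G_\sm=G$ and $F_\sm=F_\et$.

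\subsection{The $t$-structure}
\begin{defn} A \emph{large $1$-motive} is an object of $\cD$ isomorphic to a complex $[u\colon F\to G]$ in degrees $-1,0$, with $F$ a formal group and $G$ a smooth group. To \emph{refine} this presentation is to pull it back along $m\colon G\to G$ for some $m>0$.
\end{defn}

The connected algebraic groups generate a torsion pair in the category of sheaves. Its free class consists of the sheaves receiving no non-zero map from such a group. Let $\cB\subset\cD^b$ be the heart of the tilted $t$-structure (\cite{HRS}, I.2.1): its objects lie in degrees $-1,0$, with $\cH^{-1}$ in the free class and $\cH^0$ in the torsion class. Write $M^n(E)\in\cB$ for the cohomology objects of $E$. By \ref{A1} a large 1-motive $M$ lies in $\cB$, and a presentation is the same as an exact sequence $0\to G\to M\to F[1]\to0$ in $\cB$.

\begin{propose}\label{serre}
{\rm (a)} A morphism of large $1$-motives is induced, after refining the source, by a unique morphism of complexes. Hence Laumon $1$-motives form a full subcategory of $\cB$.

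{\rm (b)} Large $1$-motives are stable under extensions, kernels and cokernels in $\cB$. A short exact sequence of them can be presented by a termwise exact sequence of complexes.
\end{propose}
\begin{proof}
(a) Given $\phi\colon M_1\to M_2$, the composite $G_1\to F_2[1]$ is torsion by \ref{A1}, so it vanishes after refinement. Then $\phi$ induces maps $f_G$ and $f_F$ on the subobjects and the quotients, and these form a morphism of complexes. Its difference with $\phi$ comes from $\Hom(F_1[1],G_2)=0$.

(b) Let $M$ be an extension of $M_2$ by $M_1$ and let $M'\subseteq M$ be the preimage of $G_2$. The class of $M'/G_1$ lies in $\Ext^2(G_2,F_1)$, so by \ref{A1} it vanishes after refining $M_2$. Choose a splitting and let $G\subseteq M'$ be the preimage of the resulting copy of $G_2$. Then $G$ is an extension of $G_2$ by $G_1$, and $M/G$ is an extension of $F_2[1]$ by $F_1[1]$. By \ref{A2} and \ref{A3} this is a presentation of $M$, and the sequence is termwise exact.

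A map $F[1]\to M_2$ is a homomorphism $f\colon F\to\Ker u_2$. Its kernel is $(\Ker f)[1]$ and its cokernel is $[F_2/f(F)\to G_2]$. For $f\colon G_1\to G_2$, the sheaf kernel is an extension of a finite group $A$ by a smooth group $K$, by \ref{A3}. The kernel in $\cB$ is then $K$, and the cokernel is an extension of $G_2/f(G_1)$ by $A[1]$. All these are large 1-motives. For a general $\phi$, (a) gives the exact sequence in $\cB$
\[
0\to\Ker f_G\to\Ker\phi\to(\Ker f_F)[1]\to\Coker f_G\to\Coker\phi\to(\Coker f_F)[1]\to0,
\]
and the cases already treated conclude the proof.
\end{proof}

Let $\cD_1$ be the category of $E\in\cD^b$ such that all $M^n(E)$ are large 1-motives. By \ref{serre} it is triangulated, and $V(G)$ and $F_\et\otimes\Q$ are exact functors of $[F\to G]$. Base change and $(-)_\sm$ preserve large 1-motives, with $[F\to G]_\sm=[F_\et\to G]$, so they commute with $M^n$ on $\cD_1$.

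\subsection{Realizations}\label{real} A complex $M=[u\colon F\to G]$ as above is the filtered union of its Laumon subcomplexes, and we extend all realizations by passing to the colimit. We recall them from \cite{D}, 10.1, and \cite{BB}.

Put $M_\et=[F_\et\to G_\times]$. The space $T_\dR(M)$ is the Lie algebra of the universal vector extension of $M_\et$, and $F^0T_\dR(M)$ is the kernel of the surjection $T_\dR(M)\to\Lie G_\times$. Since $M_\sm$ is a vector extension of $M_\et$, this surjection has a lift
\[ v\colon T_\dR(M)\to\Lie G, \]
natural in $M$. The sharp extension of $M$ is canonically the sum of $V(G)\otimes\Ga$ and of the universal extension of $[F\to G_\times]$ (\cite{BB}, \S3.1). The Lie algebra of the latter is an extension of $\Lie F$ by $T_\dR(M)$ (\cite{BB}, \S2.3), split by the structure map. Thus the sharp de Rham realization and its filtration are
\begin{equation}\label{Tsharp}
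\begin{split}
T_\sharp(M)&=T_\dR(M)\oplus\Lie F\oplus V(G),\\
\omega(M)&=\{(t,f,w): v(t)+u(f)+w=0\text{ in }\Lie G\}.
\end{split}
\end{equation}
Over $\C$ put $T_\Z(M)=\{(f,x)\in F(\C)\times\Lie G: u(f)=\exp x\}$. This is an exact functor which depends only on $M_\et$. One has $T_\Z(M)\otimes\C=T_\dR(M)$, and $v(f,x)=x$ by naturality of the exponential.

We shall use three exact functors $\Lambda$ from $\cD$ to complexes of abelian groups:
\[
E(\bar k),\qquad \Lambda_mE=\fib\bigl(m\colon E(\bar k)\to E(\bar k)\bigr),\qquad \Lie E=\fib\bigl(E(k[\epsilon])\to E(k)\bigr).
\]
Each sends large 1-motives to complexes in degrees $-1,0$. Hence for $E\in\cD_1$ there are exact sequences, natural in $E$ and $\Lambda$,
\begin{equation}\label{tworow}
0\to H^0\Lambda(M^nE)\to H^n\Lambda(E)\to H^{-1}\Lambda(M^{n+1}E)\to0.
\end{equation}
Here $\Lie M=[\Lie F\to\Lie G]$ and $T_\ell(M)=\varprojlim_r H^0\Lambda_{\ell^r}M$. Over $\C$, $H^{-1}\Lambda_mM$ is the $m$-torsion ${}_mT_\Z(M)$, and $H^0\Lambda_mM=T_\Z(M)/m$. The map from the latter group to $H^0(M(\C))$ sends $(f,x)$ to $\exp(x/m)$.

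\section{Sharp cohomology}

\subsection{Formal Hodge structures}\label{fhs} We take the definition of \cite{IY}, \S2, and drop its finiteness conditions.
\begin{defn} A \emph{formal Hodge structure} consists of a finitely generated, graded polarizable mixed Hodge structure $H$, two inverse systems of $\C$-vector spaces $(U_p)_{p\in\Z}$ and $(V^0_p)_{p\in\Z}$, and a subsystem
\[ \omega_p\subseteq H^\sharp_p:=H_\C\oplus U_p\oplus V_p^0 \]
such that $\omega_p\to U_p$ is onto and its kernel projects isomorphically onto $F^pH_\C$. Morphisms are maps on $H$, $U$ and $V^0$ that preserve $\omega$.
\end{defn}
By strictness of the Hodge filtration these form an abelian category, with kernels and cokernels computed componentwise. Tate twist shifts the index $p$. The space $V_p=H_p^\sharp/\omega_p$ is an extension of $H_\C/F^p$ by $V_p^0$, and it receives maps from $H_\Z$ and $U_p$.

A structure has \emph{level $\le1$} if $H$ has type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$ and $U_p=V_p^0=0$ for $p\ne0$. It then amounts to the map from the formal group $H_\Z\times(U_0\otimes\fGa)$ to $V_0\supseteq V_0^0$. In finite dimension this is a formal Hodge structure of \cite{FHS}, and $H_0^\sharp$ is its sharp envelope (\cite{BB}, \S4.4). If $F_\et$ is finitely generated, $T_{\oint}(M)$ is the structure of level $\le 1$ given by $T_\Z(M)$ and \eqref{Tsharp}.

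Suppose that $F^{-1}H_\C=H_\C$ and that $U_p=V_p^0=0$ for $p<0$. Let $H_{(1)}\subseteq H_\Z$ consist of the elements which rationally lie in $W_0$ and have type $(0,0)$ in ${\rm gr}^W_0$. The triple
\begin{equation}\label{largest}
H_{(1)},\qquad V_0^0,\qquad \omega_{(1)}=\{x\in\omega_0: x\text{ projects into }H_{(1),\C}\}
\end{equation}
defines a substructure of level $\le1$, whose $U_0$ is the image of $\omega_{(1)}$. It contains every substructure of level $\le1$. We denote it by the subscript $(1)$. Since polarizable pure Hodge structures are semisimple, $H_{(1),\Q}$ is an exact functor of $H$.

\subsection{Three Hodge filtrations}\label{three} Put $R\Gamma_\dR(X)=R\Gamma_\eh(X,\Omega^\bullet)$. This is also the cohomology of $\cO$ on the infinitesimal site \cite{Gr1}, because the latter has \'etale descent and descent for abstract blow-ups (\cite{Ha}, II.4.4). Let $J\subset\cO$ be the ideal of the infinitesimal thickenings.

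For $Y$ smooth let $F^p_{\log}(Y)=\varinjlim R\Gamma(\bar Y,\Omega^{\ge p}(\log))$, where $\bar Y$ runs over the normal crossing compactifications. This extends to a functor on $\Sch$ with \'eh descent, and $H^nF^p_{\log}(X,Z)$ maps isomorphically onto Deligne's $F^pH^n_\dR(X,Z)$ (\cite{D}, \S8; \cite{Be}, 3.4). Set
\[
C_p^{\log}=R\Gamma_\dR/F^p_{\log},\qquad C_p^{\inf}=R\Gamma_{\inf}(-,\cO/J^p),\qquad C_p^{\eh}=R\Gamma_\eh(-,\Omega^{<p}).
\]
By the filtered Poincar\'e lemma, $C_p^\eh$ is the \'eh sheafification of $C_p^{\inf}$. We obtain a commutative square, natural in $(X,Z)$ and $p$,
\begin{equation}\label{square}
\begin{CD}
R\Gamma_\dR @>>> C_p^{\inf}\\
@VVV @VVV\\
C_p^{\log} @>>> C_p^{\eh}.
\end{CD}
\end{equation}
Let $\cW_p$, $\cU_p$ and $\cV_p^0$ be the fibres of the maps to $C_p^\eh$ from $R\Gamma_\dR$, $C_p^{\log}$ and $C_p^{\inf}$ respectively. Denote their cohomology groups by $\omega_p^n$, $U_p^n$ and $V_p^{0,n}$. The square gives maps
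\[ a\colon\cW_p\to R\Gamma_\dR,\qquad b\colon\cW_p\to\cU_p,\qquad c\colon\cW_p\to\cV_p^0. \]

\begin{defn} The \emph{sharp de Rham cohomology} $H^n_{\sdR}(X,Z)_p$ is the $n$-th cohomology of the fibre product of $R\Gamma_\dR$, $C_p^{\log}$ and $C_p^{\inf}$ over $C_p^\eh$. An omitted index $p$ means $p=1$.
\end{defn}

\begin{thm}\label{sharp} There is a natural decomposition
\[ H^n_{\sdR}(X,Z)_p=H^n_\dR(X,Z)\oplus U_p^n\oplus V_p^{0,n}, \]
and $(a,-b,-c)$ embeds $\omega_p^n$ in it. The quotients $V_p^n$ fit in an exact sequence
\[ \cdots\to U_p^n\to V_p^n\to H^nC_p^{\inf}(X,Z)\to U_p^{n+1}\to\cdots. \]
Over $\C$ these data define a formal Hodge structure $H^n_{\ssing}(X,Z)$, with mixed Hodge structure $H^n(X,Z;\Z)$ and sharp envelopes $H^n_{\sdR}(X,Z)_p$. It is functorial in the pair, and has the long exact sequence of a triple and the Mayer--Vietoris sequence of an open covering.
\end{thm}
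\begin{proof}
The projection of the fibre product to $R\Gamma_\dR$ has fibre $\cU_p\oplus\cV_p^0$, and \eqref{square} provides a section. This gives the decomposition. The projection to $C_p^{\log}\times_{C_p^\eh}C_p^{\inf}$ has fibre $\cW_p$, and subtracting the section shows that the inclusion of this fibre is $(a,-b,-c)$.

The fibre of $b$ is $F^p_{\log}$, whose cohomology injects in $H_\dR^n$ and hence in $\omega_p^n$. So
\[ 0\to F^pH^n_\dR\to\omega_p^n\to U_p^n\to0 \]
is exact, and $a$ restricts to the inclusion on the first term. Thus $\omega_p^n$ embeds, and over $\C$ it satisfies the condition in \ref{fhs}. It also follows that $V_p^n=H^n(C_p^{\log}\times_{C_p^\eh}C_p^{\inf})$, whence the long exact sequence. Finally, every component is the cohomology of a functorial complex with Zariski descent, and the boundary maps of singular cohomology are morphisms of mixed Hodge structures.
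\end{proof}

\begin{examples}\label{exsharp} Let $Z=\emptyset$ and $p=1$, so that $C^{\inf}=R\Gamma(X,\cO_X)$.

a) If $X$ is proper then $C^{\log}=C^\eh$. Hence $U^n=0$ and $V^n=H^n(X,\cO_X)$.

b) If $X$ is smooth, with a normal crossing compactification $j\colon X\to\bar X$ and boundary $D$, then $C^{\inf}=C^\eh$. Hence $V^{0,n}=0$, $U^n=H^n_D(\bar X,\cO)$ and $V^n=H^n(\bar X,\cO)$. Sharp de Rham cohomology is the hypercohomology of $\cO_{\bar X}\to j_*\Omega_X^1\to j_*\Omega_X^2\to\cdots$.
\end{examples}

\section{Higher Picard $1$-motives}

\subsection{Descent} A presheaf of complexes $E$ on $\Sch$ has \emph{pro-cdh descent} if it has Nisnevich descent and
\[ E(X)\simeq E(X')\times_{\varprojlim E(T_r\times_XX')}\varprojlim E(T_r) \]
for every abstract blow-up, where the $T_r$ are the infinitesimal neighbourhoods of $T$. By \cite{KS}, Theorem 1.2, this is equivalent to descent for the topology generated by Nisnevich coverings and the families $\{X',T_1,T_2,\dots\}$. The theorem on formal functions shows that $R\Gamma(-,\cO)$ has pro-cdh descent.

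\begin{lemma}\label{descent} Let $E$ have cohomology uniformly bounded below. Let $\mathbf C$ be $\Sm$ (resp.\ $\Thk$), and let $L\to\Z[X]$ be a resolution of presheaves on $\mathbf C$ by direct sums of $\Z[Y]$ with $Y\in\mathbf C$. If $E$ has cdh (resp.\ pro-cdh) descent, then $E(X)\simeq E(L):=R\Hom(L,E)$.
\end{lemma}
\begin{proof}
Every scheme is covered by objects of $\mathbf C$ in the relevant topology. For $\Sm$ this follows from Hironaka's theorem. For $\Thk$, resolve $X_\red$ by blow-ups with nowhere dense centres and perform the same blow-ups on $X$. This gives an abstract blow-up with $X'\in\Thk$ and $T$ nowhere dense, and the $T_r$ are covered by induction on the dimension.

Now read $L\to\Z[X]$ on $\Sch$. The homology presheaves of its cone vanish on $\mathbf C$, so they sheafify to zero. As $E$ is bounded below, it has hyperdescent, and it therefore sends the cone to zero.
\end{proof}

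Fix a pair $(X,Z)$ and put $N=\Z[X]/\Z[Z]$. From now on $L$ is a resolution of $N$ on $\Sm$ as in the lemma. Thus $N_\sm=L$ and $N_\dR=L_\dR$.

\begin{lemma}\label{additive} Applying $R\iHom(-,\Ga)$ to $N_\sm\to N\to N_\dR$ gives
\[ R\Gamma_\dR(X,Z)\otimes\Ga\to C^{\inf}(X,Z)\otimes\Ga\to C^\eh(X,Z)\otimes\Ga, \]
with the maps of \eqref{square}.
\end{lemma}
\begin{proof}
We may assume $Z=\emptyset$ and evaluate on $S=\Spec A$. For $N$, the pro-cdh case of \ref{descent}, applied to $X\times S$, gives $R\Gamma(X,\cO)\otimes A$. For $N_\sm$ and $N_\dR$ we get $E(L)$, where $E(Y)=R\Gamma(Y,\cO)\otimes A$ and, by \ref{poincare}, $E(Y)=R\Gamma(Y,\Omega^\bullet)\otimes A$ respectively. These are the restrictions of $C^\eh\otimes A$ and $R\Gamma_\dR\otimes A$, so the cdh case applies.

By \ref{descent}, a natural transformation with target $C^{\inf}$ is determined by its restriction to $\Thk$, and one with target $C^\eh$ by its restriction to $\Sm$. For $X\in\Thk$, the objects of $\Thk$ over $X_\dR$ form a big infinitesimal site of $X$, and the first map is restriction from this site to $X$. For $X\in\Sm$ the second map is the identity.
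\end{proof}

\subsection{Picard complexes} Put
\[ P^\flat=R\iHom(N_\dR,\Gm),\qquad P=R\iHom(N,\Gm),\qquad P_\times=R\iHom(N_\sm,\Gm). \]
For $X$ smooth and $Z=\emptyset$ one has $P(S)=P_\times(S)=R\Gamma_\et(X\times S,\Gm)$, and $P^\flat$ describes classes with a flat connection relative to $S$.

\begin{propose}\label{fund} There is a natural morphism of distinguished triangles
\begin{equation}\label{triangles}
\begin{CD}
\cW\otimes\Ga @>>> P^\flat @>>> P_\times\\
@VcVV @VVV @|\\
\cV^0\otimes\Ga @>>> P @>>> P_\times.
\end{CD}
\end{equation}
Applying $\Lie$ to the upper left arrow gives $a\colon\cW\to R\Gamma_\dR(X,Z)$. Applying $\Lambda_m$ to any of $P^\flat$, $P$, $P_\times$ gives $R\Gamma_\et(X_{\bar k},Z_{\bar k};\mu_m)$. For $X$ smooth and $Z=\emptyset$ the boundary map of the upper triangle is $d\log$.
\end{propose}
\begin{proof}
Let $Q$ be the cone of $N_\sm\to N_\dR$ or of $N_\sm\to N$. It vanishes on $\Sm$. The cokernels of $\fGa\to\Ga$ and of $\exp\colon\fGa\to\Gm$ are $(\Ga)_\dR$ and $(\Gm)_\dR$. So \eqref{orth} gives
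\[ R\iHom(Q,\Gm)\simeq R\iHom(Q,\fGa)\simeq R\iHom(Q,\Ga), \]
and \eqref{triangles} follows from \ref{additive}. For $B=\Gm,\fGa,\Ga$ and any $E$ we have $\Lie R\iHom(E,B)=R\Hom(E,\Ga)$, compatibly with these maps, which proves the second assertion. The third follows from \eqref{orth} and \ref{descent}, since $\mu_m=(\mu_m)_\dR$. The last one follows from \ref{poincare}.
\end{proof}

\begin{lemma}\label{MV} An abstract blow-up gives a distinguished triangle
\[ P_\times(X)\to P_\times(X')\oplus P_\times(T)\to P_\times(T\times_XX'). \]
\end{lemma}
\begin{proof}
Let $S$ be affine with nilradical $I$. For $Y$ smooth, $R\Gamma_\et(Y\times S,\Gm)$ is naturally an extension of $R\Gamma_\et(Y\times S_\red,\Gm)$ by $R\Gamma(Y,\cO)\otimes I$. By \ref{descent}, $P_\times(X)(S)$ is an extension of $R\Gamma_\eh(X\times S_\red,\Gm)$ by $R\Gamma_\eh(X,\cO)\otimes I$. Both have descent for abstract blow-ups.
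\end{proof}

By resolution and induction on the dimension, $P_\times(X,Z)$ is built from the $P(Y)$, $Y$ smooth, by finitely many of these triangles and the triangle of the pair. We refer to this as \emph{d\'evissage}.

\subsection{Representability}
\begin{lemma}\label{smooth} For $Y$ smooth, $P(Y)$ lies in $\cD_1$. Write $M^n(P(Y))=[F\to G]$. Then $G$ is semi-abelian, and zero for $n\ge2$. The group $F_\et$ is finitely generated for $n\le2$ and torsion for $n\ge3$. For $n=2$ it is $\NS(\bar Y)/\Div_D$, where $\bar Y$ is a normal crossing compactification and $\Div_D$ is the group of geometric divisors supported on the boundary $D$.
\end{lemma}
\begin{proof}
Let $R^q$ be the cohomology sheaves of $P(Y)|_{\Sm}$. Taking divisors on $\bar Y\times S$ gives an exact sequence
\[ 0\to\Gm^{\pi_0(Y)}\to R^0\to\Div_D\to\Pic_{\bar Y/k}\to R^1\to0, \]
whose first term is a torus. For $q\ge2$ the sheaf $R^q$ is torsion, because $Y\times S$ is regular (\cite{Gr2}, 1.4). By the Kummer sequence and smooth base change it is then the quotient of the \'etale group $H^q(Y_{\bar k},\mu_\infty)$ by $R^{q-1}\otimes\Q/\Z$. The latter is $(\NS(\bar Y)/\Div_D)\otimes\Q/\Z$ for $q=2$ and zero for $q>2$. So $R^q$ is an \'etale torsion group for $q\ge2$, and it vanishes for $q$ large.

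The cohomology sheaves of $P(Y)_\sm$ have the same description on $\Thk$, by \ref{thick}. With \ref{serre} this proves all the assertions for $P(Y)_\sm$ in place of $P(Y)$.

The map $P(Y)_\sm\to P(Y)$ is an isomorphism on $\Sm$, so its cone is unchanged by $E\mapsto\widehat E$. This functor turns the cohomology sheaves of $P(Y)_\sm$ into connected formal groups, and it turns $P(Y)$ into $R\Gamma(Y,\cO)\otimes\fGa$. By \ref{A2} the cohomology sheaves of the cone are connected formal groups. Hence $P(Y)\in\cD_1$, and $M^n(P(Y))_\sm=M^n(P(Y)_\sm)$ gives the rest.
\end{proof}

\begin{thm}\label{repr} For every pair the complexes $P^\flat$, $P$ and $P_\times$ lie in $\cD_1$ and commute with extension of the base field. For each $n$ there are compatible presentations
\[ M^n(P^\flat)=[F\overset{u^\flat}{\to}G^\flat],\qquad M^n(P)=[F\overset{u}{\to}G],\qquad M^n(P_\times)=[F\to G_\times]. \]
Here $F_\et\otimes\Q$ has finite dimension, $G_\times$ is semi-abelian, $G^\flat$ is an extension of $G_\times$ by $\omega^n\otimes\Ga$, and $G$ is its push-out along $c\colon\omega^n\to V^{0,n}$.
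\end{thm}
\begin{proof}
The assertions on the cohomology of $P_\times$ follow from \ref{smooth} by d\'evissage. The complexes $\cW$ and $\cV^0$ are bounded, so \eqref{triangles} puts $P^\flat$ and $P$ in $\cD_1$. A semi-abelian variety has no non-zero map to a vector group, so the boundary maps from $M^{n-1}(P_\times)$ to $\omega^n\otimes\Ga$ and $V^{0,n}\otimes\Ga$ vanish. Thus $M^n$ turns \eqref{triangles} into a morphism of short exact sequences. Take for $G^\flat$ and $G$ the preimages of $G_\times$.

For $Y$ smooth, $P(Y)$ commutes with base change because \'etale cohomology commutes with the limits in \ref{thick}. The same follows for $P_\times$ by d\'evissage. Since $\cW$ and $\cV^0$ commute with base change, so do $P^\flat$ and $P$.
\end{proof}

The formal group $\Ker u^\flat=\cH^{-1}M^n(P^\flat)$ is independent of the presentation and is contained in $\Ker u$.

\begin{defn}\label{defpic} Let $n=i+1$, and let $\Phi^n$ be the largest divisible formal subgroup of $\Ker u^\flat$, that is, its connected part times the largest divisible subgroup of its \'etale part. The \emph{$i$-th Picard $1$-motive} of the pair is
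\[ \Pic_a^+(X,Z;i)=[F/\Phi^n\to G]. \]
\end{defn}
It is functorial in $(X,Z)$ and commutes with extension of $k$.

\section{Comparison theorems}
We keep the notation of \ref{repr}. A homomorphism of groups and its differential are denoted by the same letter.

\subsection{The de Rham maps} By \eqref{tworow} and \ref{fund} there is an exact sequence
\begin{equation}\label{lieseq}
\Lie F\overset{u^\flat}{\longrightarrow}\Lie G^\flat\overset{\alpha}{\longrightarrow}H^n_\dR(X,Z),
\end{equation}
in which $\alpha$ extends $a\colon\omega^n\to H^n_\dR$. The map $b$ extends as well; its extension records the irregular part of a connection.

\begin{lemma}\label{irr} There is a unique homomorphism $\beta\colon G^\flat\to U^n\otimes\Ga$ extending $b$. It satisfies $\beta\circ v=0$, where $v\colon T_\dR(M^n(P^\flat))\to\Lie G^\flat$.
\end{lemma}
\begin{proof}
Uniqueness holds because $\Hom(G_\times,\Ga)=0$. Let $Y$ and $S$ be smooth, with $S$ affine, and let $j\colon Y\times S\to\bar Y\times S$ come from a normal crossing compactification. The sheaves $R^qj_*\Gm$ are torsion for $q>0$, and $d\log$ of a section of $j_*\Gm$ has logarithmic poles. Hence
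\[ d\log\colon R\Gamma_\et(Y\times S,\Gm)\to\cW(Y)\otimes\cO(S)[1] \]
factors through $R\Gamma_\et(\bar Y\times S,j_*\Gm)\otimes\Q$, and then through $F^1_{\log}(Y)\otimes\cO(S)[1]$. This factorization is natural in $(Y,\bar Y)$ and $S$, hence in $Y$ and $S$ after the colimit over $\bar Y$.

Evaluate it on $L$. By \ref{fund} and \ref{descent}, the boundary map $P_\times\to\cW\otimes\Ga[1]$ factors on $\Sm$ through $F^1_{\log}(X,Z)\otimes\Ga[1]$. As $F^1_{\log}$ is the fibre of $b$, the map $b\colon\cW\otimes\Ga\to\cU\otimes\Ga$ extends to $P^\flat_\sm$. Applying $M^n$ we get a morphism $\beta\colon[F_\et\to G^\flat]\to U^n\otimes\Ga$. Its target has $T_\dR=0$, so $\beta\circ v=0$ by naturality of $v$.
\end{proof}

The three 1-motives of \ref{repr} have the same $T_\dR$. We define natural maps
\[ \rho_\dR=\alpha\circ v\colon T_\dR\to H^n_\dR(X,Z),\qquad \rho_U=-\beta\circ u^\flat\colon\Lie(F/\Phi^n)\to U^n. \]
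If $t\in F^0T_\dR$, then $v(t)$ lies in $\omega^n$ and is killed by $b$, so it lies in $F^1H^n_\dR$. Therefore
\begin{equation}\label{hodgefil}
\rho_\dR(F^0T_\dR)\subseteq F^1H^n_\dR(X,Z).
\end{equation}

\subsection{The Betti map} In this subsection $k=\C$. Let $T^n$ be the common $T_\Z$ of the three 1-motives, and put $H^n=H^n(X,Z;\Z(1))$. By \eqref{tworow} and \ref{fund} we have compatible exact sequences
\begin{equation}\label{kummer}
0\to T^n/m\overset{\rho_m}{\longrightarrow}H^n(X,Z;\mu_m)\to{}_mT^{n+1}\to0.
\end{equation}

\begin{lemma}\label{betti} There is a unique homomorphism $\rho\colon T^n\to H^n$ inducing all the $\rho_m$. Its complexification is $\rho_\dR$.
\end{lemma}
\begin{proof}
Uniqueness holds because $H^n$ injects in $\varprojlim H^n(X,Z;\mu_m)=H^n\otimes\widehat\Z$. For existence we use monodromy. For $Y$ smooth and $S\in\Thk$, \ref{poincare} and the relative holomorphic Poincar\'e lemma give a natural map
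\[ P^\flat(Y)(S)\to R\Gamma(Y^{\rm an}\times S^{\rm an},{\rm pr}^{-1}\cO^*_{S^{\rm an}})=R\Hom\bigl(C_*(Y),R\Gamma(S^{\rm an},\cO^*)\bigr), \]
where $C_*$ denotes singular chains. Evaluate it on $L$. Lemma \ref{descent}, applied to singular cohomology, shows that $C_*(L)\simeq C_*(X,Z)$. Writing $H_n=H_n(X,Z;\Z)$, we get a map of sheaves from $\cH^n(P^\flat)$ to $S\mapsto\Hom(H_n,\cO^*(S^{\rm an}))$. On classes coming from $H^n(X,Z;\mu_m)$ it is evaluation on cycles. On the tangent space at zero it is the period isomorphism $H^n_\dR\to\Hom(H_n,\C)$.

Compose it with $G^\flat\to\cH^n(P^\flat)$. On every algebraic subgroup of $G^\flat$ we obtain a holomorphic homomorphism to $\Hom(H_n,\C^*)$ with differential $\alpha$. It therefore sends $\exp x$ to $\exp\alpha(x)$.

Let $t=(f,x)\in T^n$, with $x=v(t)\in\Lie G^\flat$. By \ref{real}, the image of $\rho_m(t)$ in $H^n(P^\flat(\C))$ is the class of $\exp(x/m)$. So for every $m$ the class $\rho_m(t)$ evaluates on $H_n$ as $\exp(\rho_\dR(t)/m)$. Taking $m=1$ shows that $\rho_\dR(t)$ is the image of some $h\in H^n$. The element $(\rho_m(t))_m-h$ of $H^n\otimes\widehat\Z$ then evaluates trivially on $H_n$, so it is a torsion element $h'$ of $H^n$. Put $\rho(t)=h+h'$.
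\end{proof}

By uniqueness $\rho$ is natural, and it commutes with the boundary maps of a pair and of \ref{MV}.

\begin{lemma}\label{pure} The kernel of $\rho$ is the largest divisible subgroup of $T^n$, and $\Coker\rho\otimes\widehat\Z\cong\varprojlim{}_mT^{n+1}$. In particular $\Coker\rho$ is torsion free.
\end{lemma}
\begin{proof}
By \eqref{kummer}, $\Ker\rho=\bigcap mT^n$, which contains every divisible subgroup. Let $e>0$ kill the torsion of $H^n$. Given $t\in\Ker\rho$ and $m$, write $t=me\,t'$. Then $\rho(t')$ is torsion, so $et'\in\Ker\rho$. Thus $\Ker\rho$ is divisible. The groups in \eqref{kummer} are finite, so the limit sequence is exact. The image of $\varprojlim T^n/m$ in $H^n\otimes\widehat\Z$ is the closure of $\rho(T^n)$, whence the second assertion.
\end{proof}

\begin{propose}\label{classical} The kernel of $\rho$ is $\Phi^n(\C)$, and it is a torsion group. The map $\rho$ induces an isomorphism of mixed Hodge structures $T^n/\Phi^n(\C)\cong H^n_{(1)}$.
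\end{propose}
\begin{proof}
We first show that $\rho_\Q$ is a morphism of mixed Hodge structures. It respects the Hodge filtration by \eqref{hodgefil}. The pair descends to a finitely generated subfield $k_0$, and so does $M^n(P_\times)$ by \ref{repr}. The $\rho_m$ are then equivariant for the absolute Galois group of $k_0$. Hence so is $\rho\otimes\Q_\ell$ on the Tate module of each Laumon subcomplex defined over $k_0$. On both sides the weight filtration is Galois stable, and ${\rm gr}_j^W$ is pure of Frobenius weight $j$ (\cite{DP}, \S\S13--14). So $\rho_\Q$ respects weights.

Thus $\rho_\Q$ maps $T^n_\Q$ to $H^n_{(1),\Q}$. Both sides have long exact sequences for pairs and abstract blow-ups, the right side by the exactness noted in \ref{fhs}. To see that the map is bijective for all $n$, we may assume by d\'evissage that $X=Y$ is smooth and $Z=\emptyset$. We use \ref{smooth}.

For $n\ge3$ both sides vanish, since $H^n$ has weights $\ge n-2$. For $n\le2$ the group $T^n$ is finitely generated. So by \ref{pure}, $\rho$ is injective for $n\le2$ and surjective for $n\le1$. For $n=2$, $W_0H^2_\Q$ is $H^2(\bar Y,\Q(1))$ modulo the classes of the boundary divisors. By Lefschetz's theorem on $(1,1)$-classes, $H^2_{(1),\Q}$ has the same dimension as $T^2_\Q=(\NS(\bar Y)/\Div_D)_\Q$. This proves bijectivity.

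Return to a general pair. We now know that $\Ker\rho$ is torsion and that $\rho(T^n)$ has finite index in $H^n_{(1)}$. By \ref{pure} the index is one. The subgroup $(\Ker u^\flat)(\C)=\{(f,0)\}$ of $T^n$ contains all the torsion, hence contains $\Ker\rho$. By \ref{pure} again, its largest divisible subgroup $\Phi^n(\C)$ equals $\Ker\rho$.
\end{proof}

\subsection{The sharp Deligne conjecture}
\begin{thm}\label{main} Let $(X,Z)$ be a pair over $k$, let $i\ge-1$ and put $M=\Pic_a^+(X,Z;i)$.

{\rm (a)} The \'etale part of the formal group of $M$ is finitely generated, and the additive part of $M$ is $V^{0,i+1}$.

{\rm (b)} For $k=\C$ there is a natural isomorphism of formal Hodge structures
\[ T_{\oint}(M)\cong H^{i+1}_{\ssing}(X,Z)(1)_{(1)}. \]

{\rm (c)} For every $k$ there are natural injections
\[ T_\sharp(M)\hookrightarrow H^{i+1}_{\sdR}(X,Z),\qquad T_\ell(M)\hookrightarrow H^{i+1}_\et(X_{\bar k},Z_{\bar k};\Z_\ell(1)). \]
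The first is strict for the filtrations $\omega$ and the second is Galois equivariant. They commute with extension of $k$, and over $\C$ they are induced by {\rm (b)}.
\end{thm}
\begin{proof}
Put $n=i+1$. All our constructions commute with base change, and the pair is defined over a subfield of $k$ that embeds in $\C$. So (a) follows from \ref{repr} and \ref{classical}, which also shows that $\Phi^n_\et$ is torsion and divisible. Hence $M$ has the same $T_\dR$ and $T_\ell$ as $M^n(P)$.

The $\ell$-adic map is the limit of the injections \eqref{tworow} for $\Lambda_{\ell^r}$. The sharp de Rham map is
\[ \rho_\sharp=\rho_\dR\oplus\rho_U\oplus{\rm id}\colon\ T_\dR(M)\oplus\Lie(F/\Phi^n)\oplus V^{0,n}\to H^n_\dR\oplus U^n\oplus V^{0,n}. \]
It remains to show, over $\C$, that $\rho$ and $\rho_\sharp$ define an isomorphism onto the substructure \eqref{largest}. By \ref{betti} and \ref{classical}, $\rho$ is an isomorphism onto $H^n_{(1)}$ and $\rho_\dR$ is an isomorphism onto $H^n_{(1),\C}$. By \eqref{lieseq} and the definition of $\Phi^n$, the map $u^\flat$ identifies $\Lie(F/\Phi^n)$ with $\Ker\alpha$. Hence
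\[ (t,f)\longmapsto x=v(t)+u^\flat(f) \]
is a bijection from $T_\dR(M)\oplus\Lie(F/\Phi^n)$ onto the subspace $\alpha^{-1}(H^n_{(1),\C})$ of $\Lie G^\flat$. We have $\alpha(x)=\rho_\dR(t)$, and $\beta(x)=-\rho_U(f)$ by \ref{irr}.

By \eqref{Tsharp}, a triple $(t,f,w)$ lies in $\omega(M)$ if and only if $x$ maps to $-w$ in $\Lie G$. Since $G$ is the push-out of $G^\flat$ along $c$, this means that $x\in\omega^n$ and $w=-c(x)$. In that case
\[ \rho_\sharp(t,f,w)=(a(x),-b(x),-c(x)). \]
So $\rho_\sharp$ maps $\omega(M)$ bijectively onto $\omega^n\cap\alpha^{-1}(H^n_{(1),\C})=\omega_{(1)}$. We have obtained a morphism to the substructure \eqref{largest} which is bijective on $H$, on $V^0$ and on $\omega$. It is then bijective on $U=\omega/F^0$ as well.
\end{proof}

\begin{cor} The $1$-motive with torsion $\Pic_a^+(X,Z;i)_\et$ is defined algebraically over $k$, and over $\C$ its Hodge realization is $H^{i+1}(X,Z;\Z(1))_{(1)}$, including the whole torsion subgroup.\qed
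\end{cor}

\section{Applications}

\subsection{Line bundles, gerbes and $K$-groups} Write $H^n_{\rm th}(X,Z;\Gm)=H^n(P(k))$. We identify these groups by means of the motivic complex $\Z(1)^{\rm mot}$ of Elmanto and Morrow. We use the following results of \cite{EM} (see its Introduction and Corollary 7.11).
\begin{itemize}
\item[(i)] The cone of $c_1\colon R\Gamma_{\rm Nis}(X,\Gm)\to\Z(1)^{\rm mot}(X)[1]$ lies in degrees $>2$, and it vanishes for $X$ smooth.
\item[(ii)] The map from $\Z(1)^{\rm mot}[1]$ to its cdh sheafification has the same fibre as the corresponding map for $R\Gamma(-,\cO)$.
\item[(iii)] $\Z(1)^{\rm mot}$ has Nisnevich descent, and its pro-cdh squares are cartesian already as squares of pro-complexes.
\item[(iv)] $H^{n+1}\Z(1)^{\rm mot}(X)\otimes\Q$ is the Adams eigenspace $K_{1-n}(X)^{(1)}_\Q$.
\end{itemize}

\begin{propose}\label{low} For every scheme $X$ one has $H^n_{\rm th}(X,\Gm)=H^n_\et(X,\Gm)$ for $n\le2$, and $H^n_{\rm th}(X,\Gm)\otimes\Q=K_{1-n}(X)^{(1)}_\Q$ for all $n$.
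\end{propose}
\begin{proof}
By (i) and (ii), $\Z(1)^{\rm mot}[1]$ is locally concentrated in degree $0$ on $\Thk$. So $c_1$ is an isomorphism on $\Thk$. Rationally, Nisnevich and \'etale cohomology agree. By (iii), Lemma \ref{descent} applies to $\Z(1)^{\rm mot}\otimes\Q$ and gives
\[ \Z(1)^{\rm mot}(X)[1]\otimes\Q=R\Hom(\Z[X],\Gm\otimes\Q). \]
The right side is $P(k)\otimes\Q$, because $R\Hom(\Z[X],\mu_\infty)=R\Gamma_\et(X,\mu_\infty)$ is torsion. With (iv) this proves the second claim. The map $R\Gamma_\et(X,\Gm)\to P(k)$ is an isomorphism with finite coefficients, so its cone is unchanged by $\otimes\,\Q$. By (i) the cone lies in degrees $>2$.
\end{proof}

\subsection{Abel--Jacobi and Lefschetz theorems} Let $k=\C$ and let $V^n_{(1)}\subseteq V^n$ be the space $V$ of $H^n_{\ssing}(X,Z)(1)_{(1)}$. For the homotopy invariant counterpart of the next result on normal projective varieties, see \cite{BPS}, and cf.\ \cite{BK}.

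\begin{thm}\label{AJ} For every pair and every $n$, the group $H^n_{\rm th}(X,Z;\Gm)$ has a natural filtration whose graded pieces, from subgroup to quotient, are
\[ \Coker\bigl(H^n_{(1)}\to V^n_{(1)}\bigr),\qquad (H^n/H^n_{(1)})\otimes\Q/\Z,\qquad \Ker\bigl(H^{n+1}_{(1)}\to V^{n+1}\bigr). \]
\end{thm}
\begin{proof}
For a large 1-motive, $M(\C)$ is quasi-isomorphic to $[T_\Z(M)\to\Lie G]$. By \eqref{tworow} and \ref{main}, our group is thus an extension of $\Ker(T^{n+1}\to V^{n+1})$ by the first piece. By \ref{classical} this kernel is an extension of the third piece by the divisible torsion group $\Phi^{n+1}(\C)$. The Tate module of the latter is that of $T^{n+1}$, which is $(H^n/H^n_{(1)})\otimes\widehat\Z$ by \ref{pure}.
\end{proof}

By \ref{low} this describes $H^2_\et(X,\Gm)$, including its non-torsion part, and all the groups $K_{1-n}(X)_\Q^{(1)}$. For $n=1$ it reads as follows.

\begin{cor}\label{Lef} For every complex scheme $X$ there is an exact sequence
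\[ H^1(X,\Z(1))\to V^1\to\Pic(X)\overset{c_1}{\longrightarrow}W_0H^2(X,\Z(1))\to V^2, \]
where $W_0$ denotes the classes that rationally have weight $\le0$.
\end{cor}
\begin{proof}
One has $H^1_{(1)}=H^1$. A class of $W_0H^2$ that vanishes in $V^2$ lies in $F^0$, hence in $H^2_{(1)}$. Naturality of \eqref{tworow} for the map $E(\C)\to\Lambda_mE[1]$ shows that our map $\Pic(X)\to H^2$ reduces to the Kummer boundary for all $m$, up to one sign. So it is $\pm c_1$.
\end{proof}

\subsection{Finiteness and examples} For a large 1-motive $M$, let $\overline M$ be its quotient by the connected part of $\Ker u$, which is a direct summand. Likewise let $\overline H{}^n_{\ssing}$ be the quotient of $H^n_{\ssing}$ by the kernels of the maps $U_p\to V_p$. For $p=1$ this kernel lies in the part of level $\le1$. Hence \ref{main}(b) remains true with bars on both sides.

\begin{propose} If $X$ is proper, $\Pic_a^+(X,Z;i)$ is a Laumon $1$-motive. If the non-smooth loci of $X$ and $Z$ are proper, $\overline{\Pic}{}_a^+(X,Z;i)$ is a Laumon $1$-motive.
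\end{propose}
\begin{proof}
The complex $\cV^0(X)$ is the hypercohomology of the fibre of the map from $\cO_X$ to the zeroth Du Bois complex. This fibre has coherent cohomology supported on the non-smooth locus, and likewise for $Z$. So in both cases $G$ is algebraic. The \'etale part is finitely generated by \ref{main}. In the first case $\Lie(F/\Phi^{i+1})$ injects in $U^{i+1}=0$. In the second, the Lie algebra of the formal group injects in $\Lie G$.
\end{proof}

\begin{examples} We omit $Z=\emptyset$.

a) Let $X$ be proper. By \ref{low} for $X\times S$, the sheaf $\cH^0(P)$ is a connected algebraic group and $\cH^1(P)=\Pic_{X/k}$. So $\Pic_a^+(X;0)=[0\to\Pic^0(X)]$, as in \cite{BB}, \S6.

b) Let $X$ be smooth, with notation as in \ref{exsharp}. By the proof of \ref{smooth}, the cohomology sheaves of the cone of $P(\bar X)\to P(X)$ are formal groups. The first one is $\Div_D\times(H^1_D(\bar X,\cO)\otimes\fGa)$, in degree $0$. Hence
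\[ M^1(P)=[\Div_D^0\times(H^1_D(\bar X,\cO)\otimes\fGa)\to\Pic^0(\bar X)]. \]
Passing to $\overline{\Pic}{}_a^+(X;0)$ replaces $H^1_D(\bar X,\cO)$ by its image in $H^1(\bar X,\cO)$. This is the 1-motive of \cite{BB}, \S6.

c) Let $X\subset\mathbb P^4_\C$ be the cone over a smooth quintic surface. Then $H^3(X,\Z)=0$ and $H^3(X,\cO)=\C$, so $\Pic_a^+(X;2)=[0\to\Ga]$. The group $H^3_\et(X,\Gm)$ is torsion, by \cite{Gr2}, 1.4, applied to the smooth locus and to the punctured henselization at the vertex. So ordinary \'etale cohomology would miss this 1-motive (cf.\ \cite{EM}, Remark 7.12).
\end{examples}

Finally, large 1-motives cannot be avoided.

\begin{propose}\label{nogo} No contravariant functor from varieties over $k$ to Laumon $1$-motives restricts to $C\mapsto[0\to\Pic^0(C)]$ on projective curves.
\end{propose}
\begin{proof}
Suppose that there is one, and let $\mathfrak g(X)$ be the Lie algebra of the algebraic group attached to $X$. Let $C$ be the cuspidal cubic, with the action of $\Gm$ that scales its normalization. Then $t\in k^*$ acts on $\mathfrak g(C)=H^1(C,\cO)=ke$ as multiplication by $t$. Define $\pi_r\colon C\times\Gm\to C$ by $\pi_r(x,t)=t^rx$. The restriction of $\pi_r^*e$ to $C\times\{t\}$ is $t^re$. Hence the elements $\pi_r^*e$, $r\in\Z$, of $\mathfrak g(C\times\Gm)$ are linearly independent, which is impossible in finite dimension.
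\end{proof}

\appendix
\section{}
We collect the facts on sheaves over $\Thk$ used above. For fppf analogues of some of them, see the appendix of \cite{BB}.

\subsection{Homomorphisms and extensions}\label{BD} Every abelian sheaf $B$ has a functorial left resolution whose terms are finite direct sums of sheaves $\Z[B^r]$ (Breen--Deligne; see \cite{Sc}, Theorem 4.5). In particular $\Ext^j(G,-)$ commutes with filtered colimits when $G$ is an algebraic group. It follows that a smooth group is a filtered union of connected algebraic groups.

\begin{lemma}\label{A1} Let $G$ be a smooth group and $F$ a formal group. Then $\Hom(G,F)=0$, and $\Ext^j(G,F)$ is torsion for all $j$.
\end{lemma}
\begin{proof}
Suppose first that $G$ is algebraic. It is connected and reduced, so $\Hom(G,F)=0$. The schemes $G^r$ are smooth and geometrically connected. So on them a connected formal group has no cohomology, and $F_\et\otimes\Q$ has the same cohomology as on $\Spec k$. The resolution then gives $\Ext^j(G,F)\otimes\Q=\Ext^j(0,F_\et\otimes\Q)=0$.

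For $G=\Ga$ the Ext groups are also uniquely divisible, so they vanish. They therefore vanish for every $V\otimes\Ga$, and in general $\Ext^j(G,F)=\Ext^j(G_\times,F)$.
\end{proof}

\begin{lemma}\label{A2} Formal groups are stable under kernels, cokernels and extensions of sheaves.
\end{lemma}
\begin{proof}
For a sheaf $B$ let $B_\et$ be the \'etale group attached to the Galois module $B(\bar k)$. The source of the natural map $B_\et\times\widehat B\to B$ is exact in $B$, and the map is an isomorphism for formal groups. So it suffices to treat connected formal groups. An additive power series is linear in characteristic zero, whence $\Hom(\fGa,U\otimes\fGa)=U$. This settles kernels and cokernels.

An extension of $\fGa$ by $U\otimes\fGa$ has compatible sections over the schemes $\Spec k[x]/(x^r)$. It is thus given by a symmetric cocycle in $U[[x,y]]$. In characteristic zero each homogeneous component of such a cocycle is a coboundary, so the extension splits. The same then holds for any direct sum of copies of $\fGa$.
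\end{proof}

\begin{lemma}\label{A3} Smooth groups are stable under extensions and cokernels, and $V(-)$ is exact on extensions. The kernel of a morphism of smooth groups is an extension of a finite group by a smooth group.
\end{lemma}
\begin{proof}
An extension of algebraic groups as sheaves is a torsor, hence an algebraic group. Surjections of algebraic groups are smooth, hence epimorphisms of sheaves. There are no non-zero maps between $\Ga$ and a semi-abelian variety, in either direction. By the structure theory in characteristic zero, $\Ext^1(\Ga,G)=0$ for $G$ connected algebraic, and therefore for every smooth group $G$.

So an extension of $G_2$ by $G_1$ contains $(V(G_1)\oplus V(G_2))\otimes\Ga$, with semi-abelian quotient. A morphism $G_1\to G_2$ induces a linear map $V(G_1)\to V(G_2)$ and a map of semi-abelian varieties. The connecting map of the snake lemma vanishes, which gives the remaining claims.
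\end{proof}

\subsection{The Poincar\'e lemma}
\begin{lemma}\label{poincare} Let $Y$ be smooth, $S\in\Thk$, and let $B$ be $\Ga$, $\fGa$ or $\Gm$. Then, naturally in $Y$ and $S$,
\[ R\iHom(\Z[Y]_\dR,B)(S)\simeq R\Gamma_\et\bigl(Y\times S,[B\to\Omega^1_{Y\times S/S}\to\Omega^2_{Y\times S/S}\to\cdots]\bigr), \]
where the first differential is $d$ or $d\log$. The maps $\fGa\to\Ga$ and $\exp\colon\fGa\to\Gm$ act as the identity on the forms.
\end{lemma}
\begin{proof}
We follow the argument of \cite{BdJ}, \S2. The map $Y\to Y_\dR$ is an epimorphism. So the left side is the total complex of $R\Gamma(D^\bullet,B)$, where $D^r$ is the completion of $Y^{r+1}\times S$ along $Y\times S$, an ind-object of $\Thk$. Let $K^r=[B\to\Omega^1_{D^r/S}\to\cdots]$. For $j>0$ the cosimplicial sheaf $\Omega^j_{D^\bullet/S}$ is acyclic, so the total complex of $K^\bullet$ also computes the left side. The kernel of the restriction $K^r\to K^0$ is the same for the three groups $B$, by the logarithm, and it is acyclic by the formal Poincar\'e lemma. So the total complex of $K^\bullet$ is quasi-isomorphic to $K^0$.
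\end{proof}

\end{document}
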